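\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Msf}{\mathsf{M}}
\newcommand{\ve}{\varepsilon}

\title{Transference for the primes with a polynomial loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Pcal^*$ be a set of primes up to $N$, of relative density $1/K$. We show that its Fourier polynomial agrees, up to $|\Pcal^*|/A$, with that of a bounded non-negative function on the integers free of prime factors below $z=\Ocal((AK)^2)$. Here $AK$ may be as large as a small power of $\log N$. Ramar\'e's structure theorem required $z$ to be exponential in $A$. We then obtain a polynomial level for every Gowers norm and for every linear system of finite complexity; the best earlier bound was quasi-polynomial. In the absence of an exceptional zero, the model takes its values in $[0,1]$, every such function is the model of a set of primes, and a polynomial level is necessary. The proof continues the sieve analytically in a parameter and applies Markov's inequality for polynomials.
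\end{abstract}

\maketitle

\section{Overview of the results}

To find progressions in a dense subset of the primes, B.~Green in \cite{Green} and B.~Green \& T.~Tao in \cite{GT08} replaced this subset, inside one residue class, by a bounded function with nearly the same statistics. O.~Ramar\'e showed in \cite{Ramare} that, on the Fourier side, the whole subset may be replaced by a bounded function on the sifted integers. We ask how far one has to sift in order to reach a given accuracy.

Let us set
\[
P(z)=\prod_{p<z}p,\qquad V(z)=\prod_{p<z}\Bigl(1-\frac1p\Bigr),\qquad
S(g,\alpha)=\sum_{n\le N}g(n)e(n\alpha),
\]
and $Q=\exp((\log N)^{1/10})$. As in \cite[Definition 2.1]{TT}, an \emph{exceptional zero} is a real zero $\beta>1-c_0/\log Q$ of $L(s,\chi)$, where $\chi$ is a real primitive character of conductor $<Q$ and $c_0>0$ is a small absolute constant. We put $\kappa=1$ when there is no such zero, and $\kappa=2$ otherwise. The zero-free half-plane of the recent preprint \cite{OpenAI} gives $\kappa=1$ for all large $N$, but our proofs do not use it.

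\begin{defi}
A \emph{$z$-model} is a function $f^\flat$ on the integers of $[1,N]$, with values in $[0,\kappa]$, that vanishes at every integer not coprime to $P(z)$.
\end{defi}

\subsubsection*{A structure theorem at a polynomial level}

\begin{thm}\label{ThmFourier}
There is an absolute constant $C$ with the following property. Let $N\ge C$ and $3\le z\le(\log N)^{1/11}$. For every set $\Pcal^*$ of primes up to $N$, there is a $z$-model $f^\flat$ such that
\begin{equation}\label{Dec}
\one_{\Pcal^*}=\frac{f^\flat}{V(z)\log N}+f^\sharp,\qquad
\max_\alpha|S(f^\sharp,\alpha)|\le\frac{C}{\sqrt z}\,\frac{N}{\log N}.
\end{equation}
\end{thm}

\noindent
When $|\Pcal^*|=N/(K\log N)$, the choice $z=(CAK)^2$ gives $|S(f^\sharp,\alpha)|\le|\Pcal^*|/A$, so that $f^\flat$ accounts for all the $A$-cusps of $\Pcal^*$. This is allowed as long as $CAK\le(\log N)^{1/22}$. In \cite[Theorem 1.5]{Ramare}, the level is $\exp(25000A^3K\log^22A)/\epsilon$, the model is bounded by $2(1+\epsilon)^2$, and $A$ has to stay below $(\log\log N)^{1/3}$.

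\subsubsection*{All linear patterns at once}

Let $r\ge3$ and $L\ge1$. An \emph{$(r,L)$-system} is a system $\Msf n=v$ of one or more independent linear equations in at most $r$ unknowns, such that
\begin{itemize}
\item the entries of $\Msf$ are integers of absolute value at most $L$, and $v$ is any integer vector;
\item every non-zero vector in the row space of $\Msf$ has at least three non-zero entries.
\end{itemize}
These are the systems of finite complexity of \cite{GT10}. We denote by $d$ the number of unknowns minus the number of equations, and we set
\[
\Ncal(F_1,F_2,\dots)=\sum_{\substack{1\le n_i\le N\\ \Msf n=v}}\ \prod_iF_i(n_i).
\]

\begin{thm}\label{ThmPatterns}
There exist $c=c(r)>0$ and $C=C(r,L)$ with the following property. Let $C\le z\le(\log N)^c$. To every set $\Pcal^*$ of primes up to $N$ one may attach a $z$-model $f^\flat$ in such a way that, for every $(r,L)$-system and all sets $\Pcal^*_1,\Pcal^*_2,\dots$,
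\begin{equation}\label{Count}
\biggl|\Ncal\bigl(\one_{\Pcal_1^*}\log,\one_{\Pcal_2^*}\log,\dots\bigr)
-\Ncal\Bigl(\frac{f_1^\flat}{V(z)},\frac{f_2^\flat}{V(z)},\dots\Bigr)\biggr|\le CN^dz^{-c}.
\end{equation}
When $k\ge2$ satisfies $2^k\le r$ and $k\le L$, we also have
\begin{equation}\label{Gowers}
\bigl\|\one_{\Pcal^*}\log-f^\flat/V(z)\bigr\|_{U^k[N]}\le Cz^{-c}.
\end{equation}
\end{thm}

\noindent
On a residue class modulo $P(z)$, a sieve majorant is uniform only up to a power of $1/z$. The dense model theorems of W.\,T.~Gowers in \cite{Gow} and of O.~Reingold, L.~Trevisan, M.~Tulsiani \& S.~Vadhan in \cite{RTTV} lose an exponential, and so they lead to an error $(\log z)^{-c}$; see also the survey \cite{Pre} by S.~Prendiville. The closest result is the recent one of J.~Ter\"av\"ainen \& M.~Wang in \cite{TW}. They work in one residue class and obtain a model bounded by $2$, with a quasi-polynomial error. At the largest level, their error is $\exp(-(\log\log N)^{\gamma_k})$ for some small $\gamma_k>0$, while \eqref{Gowers} saves a power of $\log N$.

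\subsubsection*{The inverse question}

It is asked in \cite{Ramare} whether the functions $f^\flat$ that arise form a special class. Up to the error of the decomposition, they do not.

\begin{thm}\label{ThmInverse}
Assume that $\kappa=1$. In the ranges of Theorems~\ref{ThmFourier} and~\ref{ThmPatterns}, one may start from any $z$-model $f^\flat$ and attach to it a set of primes $\Pcal^*$ for which \eqref{Dec}, respectively \eqref{Count} and \eqref{Gowers}, hold.
\end{thm}

\noindent
Thus, up to a power of $1/z$, the subsets of the primes and the $[0,1]$-valued functions on the integers prime to $P(z)$ have exactly the same linear statistics.

\subsubsection*{A polynomial level is needed}

\begin{thm}\label{ThmLower}
Let $N$ be large, let $3\le z\le(\log N)^{1/11}$, and let $\Pcal^*$ be the set of all primes up to $N$. If $f^\flat$ is a $z$-model bounded by $1$, the function $f^\sharp$ defined by \eqref{Dec} satisfies $\max_\alpha|S(f^\sharp,\alpha)|\ge N/(5z\log N)$.
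\end{thm}

\subsubsection*{The method}

No theorem on general uniform majorants can give these bounds, as an example in Section~\ref{SecTest} shows. We use the fact that the sieve may be run backwards. The weight that removes the multiples of the primes $p\ge z$ is the value at $s=-1$ of a polynomial in $s$. For $s>0$, this polynomial \emph{favours} these multiples, and it remains non-negative until $s$ is about $z$. On this long interval, the relevant averages are bounded and close to polynomials of low degree. By Markov's inequality, they hardly move between $s=0$ and $s=-1$.

Markov's inequality has been used for interpolation in complexity theory since the work \cite{NS} of N.~Nisan \& M.~Szegedy; see \cite{CGLLS,CBBDHX} for later uses in pseudorandomness. The new point here is the deformation of the sieve to which it is applied. The duality argument comes from \cite{Gow,RTTV}, the test class of Section~\ref{SecPrelim} from Y.~Zhao \cite{Zhao}, and the densification of Section~\ref{SecDens} from D.~Conlon, J.~Fox \& Y.~Zhao \cite{CFZ}. The only deep arithmetical input is Lemma~\ref{Input}.

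\subsubsection*{Scope and limitations}

Our model is obtained by duality. It does not have two further properties of the model of \cite{Ramare}: the pointwise bound $|S(f^\sharp,\alpha)|\le|S(\one_{\Pcal^*},\alpha)|$, and the exact vanishing of $S(f^\sharp,\alpha)$ at the points $a/P(z)$. Theorem~\ref{ThmPatterns} does not change the shape of the density bound of \cite{TW} in the Green--Tao theorem, which is governed by the number of progressions in dense sets of integers. Finally, when $K=1$ and the model is bounded by $1$, the least admissible level lies between $A$ and $A^2$, up to constants. We leave its exact order open.

\subsubsection*{Notation}

We write $x_+=\max(x,0)$, and $\E$ denotes an average. The Gowers norms are those of \cite[Definition 1.1]{TT}. In particular, $\|F\|_{\tilde U^k}^{2^k}$ is the unnormalised sum over the parallelepipeds of $\Z$, and $\|F\|_{U^k[N]}=\|F\one_{[1,N]}\|_{\tilde U^k}/\|\one_{[1,N]}\|_{\tilde U^k}$. Some classical facts are gathered in the last part.

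\part{A comparison principle}

\section{Test classes}\label{SecTest}

Let $X$ be a finite set. A \emph{test class} is a compact convex set $\Ccal$ of functions $X\to[-1,1]$ that contains the constants $\pm1$ and is stable under products. For a real function $F$, we set
\[
\|F\|_\Ccal=\max_{\phi\in\Ccal}\E F\phi .
\]
This is a seminorm, and $|\E F|\le\|F\|_\Ccal\le\E|F|$.

\begin{lem}\label{Minimax}
Let $\nu,\nu'\ge0$ satisfy $\E(\nu-\nu')\phi_+\le\ve$ for every $\phi\in\Ccal$. Whenever $0\le F\le\nu$, there exists $F'$ such that $0\le F'\le\nu'$ and $\|F-F'\|_\Ccal\le\ve$.
\end{lem}

\begin{proof}
By the minimax theorem,
\[
\min_{0\le F'\le\nu'}\ \max_{\phi\in\Ccal}\E(F-F')\phi
=\max_{\phi\in\Ccal}\bigl(\E F\phi-\E\nu'\phi_+\bigr),
\]
and $\E F\phi\le\E\nu\phi_+$.
\end{proof}

The uniformity of $\nu$ alone is of little help in checking this hypothesis. Take $X=(\Z/4\Z)^n$ with $n\equiv2\bmod4$, and let $\Ccal$ be the convex hull of the real parts of the unimodular multiples of characters. Put $\eta(x)=\sqrt2\cos(\pi x/2-\pi/4)\in\{\pm1\}$ and
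\[
\nu=1+\prod_{i\le n}\eta(x_i),\qquad\phi=\frac1{\sqrt2\,n}\sum_{i\le n}\eta(x_i)\in\Ccal .
\]
Then $\|\nu-1\|_\Ccal=2^{-n/2}$. However, on taking $n$ finite differences of the absolute value, we find that
\[
\E(\nu-1)\phi_+=\frac{2^{2-n}}{2\sqrt2\,n}\binom{n-2}{n/2-1}\gg n^{-3/2}.
\]
So $\nu\one_{\phi>0}$ is at distance $\gg n^{-3/2}$ from every function with values in $[0,1]$.

\section{Deformations}

\begin{thm}\label{Compare}
Let $\Ccal$ be a test class and let $B,Y\ge1$. Let $\sigma_s=\sum_{j\ge0}\tau_js^j$ be a polynomial in $s$ whose coefficients are real functions on $X$, and let $\nu\ge0$. Assume that
\begin{align}
&\sigma_s\ge0\quad\text{when }-1\le s\le Y,\tag{H1}\\
&\|\tau_j\|_\Ccal\le B(2Y)^{-j}\quad\text{for every }j\ge0,\tag{H2}\\
&\|\nu-\sigma_{-1}\|_\Ccal\le B\,5^{-Y}.\tag{H3}
\end{align}
Then, for every $\phi\in\Ccal$ and every $1$-Lipschitz function $H$ with $H(0)=0$, we have
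\[
\E(\nu-\sigma_0)H(\phi)\ll B/\sqrt Y
\]
with an absolute implied constant.
\end{thm}

\begin{proof}
Since $1\in\Ccal$, we have $\E\sigma_s\le2B$ on $[-1,Y]$ and $\E\nu\le3B$.

\subsubsection*{Polynomials}
Let $R$ be a real polynomial of degree at most $D$, bounded by $1$ on $[-1,1]$, where $1\le D\le\sqrt Y$. All the powers of $\phi$ lie in $\Ccal$. Lemma~\ref{Poly}(i) therefore gives
\begin{equation}\label{FR}
|\E F\,R(\phi)|\le5^D\|F\|_\Ccal\qquad\text{for every }F.
\end{equation}
Let us consider
\[
\Phi(s)=\E\,\sigma_sR(\phi)=\sum_{j\ge0}\Phi_js^j .
\]
By (H1), we have $|\Phi(s)|\le\E\sigma_s\le2B$ on $[-1,Y]$. By (H2) and \eqref{FR}, we have $|\Phi_j|\le5^DB(2Y)^{-j}$. Let $\Psi$ be the part of $\Phi$ of degree at most $3D$. Since $\sum_{j>3D}5^D2^{-j}\le1$, we get
\[
|\Phi(s)-\Psi(s)|\le B\quad(-1\le s\le Y),\qquad|\Phi(-1)-\Psi(-1)|\le B/Y .
\]
Hence $|\Psi|\le3B$ on $[-1,Y]$, and Markov's inequality, Lemma~\ref{Poly}(ii), shows that $|\Psi'|\le54BD^2/Y$ on this interval. As $\Phi(0)=\Psi(0)$, we find that $|\Phi(-1)-\Phi(0)|\le55BD^2/Y$.

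By (H3) and \eqref{FR}, replacing $\sigma_{-1}$ by $\nu$ costs at most $B\,5^{\sqrt Y-Y}\ll B/Y$. We have reached
\begin{equation}\label{PolyStep}
\E(\nu-\sigma_0)R(\phi)\ll BD^2/Y .
\end{equation}

\subsubsection*{Lipschitz functions}
By Lemma~\ref{Poly}(iii), there are polynomials $R_i$ of degree at most $2^i$ such that $H-R_i\ll2^{-i}$ on $[-1,1]$. Let $2^m\le\sqrt Y<2^{m+1}$ and write
\[
H=R_0+\sum_{1\le i\le m}(R_i-R_{i-1})+(H-R_m).
\]
We have $R_0\ll1$ and $R_i-R_{i-1}\ll2^{-i}$. We apply \eqref{PolyStep} to these polynomials, and the trivial bound to the last term. The total is
\[
\ll\sum_{0\le i\le m}2^{-i}\frac{B4^i}{Y}+\frac B{2^m}\ll\frac B{\sqrt Y}.\qedhere
\]
\end{proof}

\part{Deforming the sieve}

\section{Preliminaries}\label{SecPrelim}

From now on, $N$ is large. We write $\vartheta(n)=\log n$ when $n$ is prime and $\vartheta(n)=0$ otherwise, and
\[
\Lambda_y(n)=V(y)^{-1}\one_{(n,P(y))=1}.
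\]

\subsubsection*{The majorant}
Let $\widetilde\Lambda=\Lambda_Q$ when $\kappa=1$, and $\widetilde\Lambda(n)=\Lambda_Q(n)(1-\chi(n)n^{\beta-1})$ when $\kappa=2$.

\begin{lem}\label{Input}
\emph{(i)} For every arithmetic progression $\mathcal A\subset[1,N]$ and every real $\alpha$,
\[
\sum_{n\in\mathcal A}(\vartheta-\widetilde\Lambda)(n)e(n\alpha)\ll N\exp\bigl(-(\log N)^{0.095}\bigr).
\]
\emph{(ii)} For every $j\ge2$, there exists $c_j\in(0,1/2)$ such that
\[
\|\vartheta-\widetilde\Lambda\|_{U^j[N]}\ll_j\exp\bigl(-(\log N)^{c_j}\bigr).
\]
\end{lem}

\noindent
The first part is a special case of \cite[Theorem 2.7]{TT} by T.~Tao \& J.~Ter\"av\"ainen. The second is due to J.~Leng \cite{Leng}; see also \cite[Eq.~(1.1)]{Ter}. Both are stated there for the von Mangoldt function, and the proper prime powers contribute negligibly.

We define
\[
\nu=\vartheta\quad(\kappa=1),\qquad
\nu(n)=\tfrac12\bigl(\vartheta(n)+\Lambda_Q(n)(1+\chi(n)n^{\beta-1})\bigr)\quad(\kappa=2).
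\]
In both cases, we have on $[1,N]$
\begin{equation}\label{nu}
0\le\vartheta\le\kappa\nu\ll\log N,\qquad\nu-\Lambda_Q=(\vartheta-\widetilde\Lambda)/\kappa .
\end{equation}

\subsubsection*{Residue classes}
Let $W=P(z)\le4^z$, $M=\lfloor N/W\rfloor$ and $I=\{0,1,\dots,M-1\}$. The letter $b$ always denotes an integer of $[1,W]$ that is prime to $W$. To a function $F$ on $[1,N]$ we attach the functions
\[
F_b(m)=V(z)F(Wm+b)\qquad(m\in I).
\]
In particular $(\Lambda_z)_b=1$. We use Part~1 with $X=I$, in two settings.

\subsubsection*{The Fourier setting}
Here $3\le z\le(\log N)^{1/11}$ and $Y=(z-1)/2$. The class $\Ccal$ is the convex hull of the functions $m\mapsto\cos(2\pi\alpha m+\theta)$. It is a test class, and $\|F\|_\Ccal=\max_\alpha|\E_{m\in I}F(m)e(m\alpha)|$. Implied constants are absolute.

\subsubsection*{The pattern setting}
Here $r$ and $L$ are given, and implied constants may depend on them. We set $k=r-1$ and $Y=z^{2^{-k}}$. We assume that $z$ is large in terms of $r$ and $L$, and that $z\le(\log N)^{c'}$. The constant $c'\le1/11$ is chosen so that $3c'\le c_j$ for the finitely many $j$, all bounded in terms of $r$, for which we use Lemma~\ref{Input}(ii).

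Let $N'$ be a prime in $(2rLM,4rLM]$ and let $G=\Z/N'\Z$. Functions on $I$ are extended by $0$ to $G$. Let $\Ccal_k$ be the convex hull of the restrictions to $I$ of the functions
\[
\Dcal(x)=\E\Bigl[\,\prod_{i\le k}u_i(h)\Bigm|h\in G^k,\ h_1+\dots+h_k=x\Bigr],
\]
where $u_i:G^k\to[-1,1]$ does not depend on $h_i$. We take $\Ccal=\Ccal_k$.

This is a test class. Indeed, the product of two such functions $\Dcal$ and $\Dcal'$ is the average, over the $v\in G^k$ of sum zero, of the functions built on $u_i(h)u_i'(h+v)$. On splitting the last variable into a sum of two, we see that $\Ccal_j\subset\Ccal_{j+1}$. Finally, $j$ applications of Cauchy's inequality give
\begin{equation}\label{CutGowers}
\|F\|_{\Ccal_j}\le(N'/M)\|F\|_{U^j(G)}.
\end{equation}

In both settings, we have $1\le Y\le z/2$.

\begin{lem}\label{Restrict}
In the pattern setting, let $j\ge2$ be bounded and let $F\ll\log N$. Then
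\[
\|F_b\|_{U^j(G)}\ll W\bigl(\|F\|_{U^j[N]}+N^{-2^{-j-1}}\bigr).
\]
\end{lem}

\begin{proof}
Removing from $F$ its fewer than $W$ values on $(WM,N]$ changes its $U^j[N]$-norm by $\Ocal((W/N)^{2^{-j}}\log N)$. The $\tilde U^j$-norm is invariant under multiplication by $e(n\alpha)$, so it does not increase on restriction to a residue class modulo $W$. The parallelepipeds of this class correspond to those in the variable $m$. Since $N'>2M$, the latter are the parallelepipeds of $G$ with vertices in $I$. The change of normalisation costs $(N/N')^{(j+1)/2^j}\le W$.
\end{proof}

From \eqref{nu} and Lemmas~\ref{Input} and~\ref{Restrict}, we infer that, in the pattern setting,
\begin{equation}\label{CloseU}
\|\nu_b-(\Lambda_Q)_b\|_{U^j(G)}\ll\exp\bigl(-(\log N)^{2c'}\bigr).
\end{equation}
By \eqref{CutGowers} in this setting, and by Lemma~\ref{Input}(i) in the Fourier setting, we always have
\begin{equation}\label{Close}
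\|\nu_b-(\Lambda_Q)_b\|_\Ccal\ll5^{-z}.
\end{equation}

\section{The deformed sieve}

For a prime $p$, we set
\[
\rho_p(n)=\frac{p\one_{p\mid n}-1}{p-1}.
\]
This function takes the values $1$ and $-1/(p-1)$. Its mean is $0$, and the mean of $|\rho_p|$ is $2/p$. Given $b$, we define
\begin{equation}\label{defsigma}
\sigma_s(m)=\prod_{z\le p<Q}\bigl(1+s\rho_p(Wm+b)\bigr)=\sum_{j\ge0}\tau_j(m)s^j .
\end{equation}
Then $\sigma_0=1$ and $\sigma_{-1}=(\Lambda_Q)_b$. Moreover $\sigma_s\ge0$ when $-1\le s\le z-1$. So (H1) holds, and (H3) follows from \eqref{Close}. It remains to check (H2).

\begin{lem}\label{Local}
Let $x_1,\dots,x_t$ be pairwise independent uniform random variables in $\Z/p\Z$, and let $s_1,\dots,s_t$ be complex numbers of modulus at most $R$. Then
\[
\Bigl|\E\prod_{i\le t}\bigl(1+s_i\rho_p(x_i)\bigr)-1\Bigr|\le\frac{4(1+R)^t}{p^2}.
\]
\end{lem}

\begin{proof}
We expand the product. The linear terms have mean $0$. A product of two or more of the $|\rho_p(x_i)|$ has mean at most $(2/p)^2$, since $|\rho_p|\le1$.
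\end{proof}

\begin{lem}\label{Coefficients}
In both settings, $\|\tau_j\|_\Ccal\ll(2Y)^{-j}$, uniformly in $j\ge0$ and in $b$.
\end{lem}

\begin{proof}
We have $\tau_j(m)=\sum_q\rho_q(Wm+b)$, where $q$ runs through the products of $j$ distinct primes of $[z,Q)$ and $\rho_q=\prod_{p\mid q}\rho_p$. Let $J=100z\log\log N$. Our bound on $z$ ensures that $W$, $z^J$ and $Q^J$ are all $N^{o(1)}$.

\subsubsection*{Large $j$}
Let $j>J$. We use $|\rho_p(n)|\le\one_{p\mid n}+2/p$, and the fact that any $\ell\ge1$ has at most $N/\ell$ multiples in $[1,N]$. This gives
\[
\E_{m\in I}|\rho_q(Wm+b)|\le\frac NM\prod_{p\mid q}\frac3p .
\]
Since $N/M\le2W$ and $\sum_{p<Q}1/p\le\log\log N$, we obtain
\[
\|\tau_j\|_\Ccal\le\E|\tau_j|\le2W\Bigl(\frac{3e\log\log N}{j}\Bigr)^j\le2W(4z)^{-j}\le2z^{-j}.
\]
This is enough, as $2Y\le z$.

\subsubsection*{Small $j$, Fourier setting}
Let $j\le J$. The function $\varphi(q)\rho_q$ is the Ramanujan sum, so that
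\[
\tau_j(m)=\sum_q\frac1{\varphi(q)}\sum_{\substack{a\bmod q\\(a,q)=1}}e(ab/q)\,e(aWm/q).
\]
Since $(W,q)=1$, the frequencies $aW/q$ are distinct modulo $1$, and they are $Q^{-2j}$-well spaced. Given $\alpha$, at most one of them is at a distance less than $Q^{-2j}/2$ from $-\alpha$, and its coefficient is at most $(z-1)^{-j}$ in modulus. The moduli of all the coefficients add up to at most $Q^j$. Therefore
\[
|\E_{m\in I}\tau_j(m)e(m\alpha)|\le(z-1)^{-j}+\Ocal(Q^{3J}/M)\ll(2Y)^{-j}.
\]

\subsubsection*{Small $j$, pattern setting}
Let $j\le J$ and $\Pi=P(Q)/P(z)$. We first regard $\sigma_s$ as a function on $\Z/\Pi\Z$, for complex $s$ with $|s|=2Y$. Its Gowers norm factorises over the primes. Modulo $p$, the $2^k$ vertices of a random parallelepiped are pairwise independent. Lemma~\ref{Local} thus gives
\[
\|\sigma_s\|_{U^k(\Z/\Pi\Z)}^{2^k}\le\prod_{p\ge z}\Bigl(1+\frac{4(3Y)^{2^k}}{p^2}\Bigr)\ll1,
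\]
because $Y^{2^k}=z$. By Cauchy's integral formula and the triangle inequality,
\begin{equation}\label{Complete}
\|\tau_j\|_{U^k(\Z/\Pi\Z)}\ll(2Y)^{-j}.
\end{equation}

We now return to the interval $I$. The parallelepipeds with vertices in $I$ are the integer points of a convex subset of $[-M,M]^{k+1}$, of volume at most $M^{k+1}$. The product of $\tau_j$ over the vertices expands into at most $Q^{2^kj}$ terms. Each of them is bounded by $1$ and has a period at most $Q^{2^kj}$. Lemma~\ref{Lattice} shows that
\[
\|\tau_j\one_I\|_{U^k(G)}^{2^k}\le\|\tau_j\|_{U^k(\Z/\Pi\Z)}^{2^k}+\Ocal\bigl(Q^{2^{k+1}J}/M\bigr).
\]
The error term is $\Ocal(N^{-1/2})$, hence $\Ocal(z^{-2^kJ})$. We conclude by \eqref{Complete} and \eqref{CutGowers}.
\end{proof}

\section{Decomposition}

\begin{thm}\label{Main}
The following holds in both settings.
\begin{enumerate}
\item[(i)] For every set $\Pcal^*$ of primes up to $N$, there is a $z$-model $f^\flat$ such that
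\begin{equation}\label{Classwise}
\bigl\|(\one_{\Pcal^*}\vartheta-f^\flat\Lambda_z)_b\bigr\|_\Ccal\ll Y^{-1/2}\qquad\text{for every }b.
\end{equation}
\item[(ii)] If $\kappa=1$, then for every $z$-model $f^\flat$ there is a set $\Pcal^*$ of primes up to $N$ that satisfies \eqref{Classwise}.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{Compare} applies to $\nu_b$ and to the family \eqref{defsigma}, with $B\ll1$. With $H(x)=x_+$, it gives
\[
|\E(\nu_b-1)\phi_+|\ll Y^{-1/2}\qquad(\phi\in\Ccal).
\]
So Lemma~\ref{Minimax} applies to the pair $(\nu_b,1)$ and also to the pair $(1,\nu_b)$.

For (i), we notice that $0\le(\one_{\Pcal^*}\vartheta)_b/\kappa\le\nu_b$. This function is thus within $\Ocal(Y^{-1/2})$ of some $g^{(b)}:I\to[0,1]$. We set $f^\flat(Wm+b)=\kappa g^{(b)}(m)$, and $f^\flat=0$ elsewhere.

For (ii), we have $\nu=\vartheta$ and $0\le(f^\flat\Lambda_z)_b\le1$. We obtain a function $f$ on the primes, with values in $[0,1]$, such that \eqref{Classwise} holds with $f$ in place of $\one_{\Pcal^*}$. Let us put each prime $p$ in $\Pcal^*$ independently, with probability $f(p)$. The values of $E=(\one_{\Pcal^*}-f)\vartheta$ are independent and have mean $0$. Only the $\Ocal(N^j)$ parallelepipeds with two equal vertices contribute to the expectation of $\|E\|_{\tilde U^j}^{2^j}$. For a given $j\ge2$, some choice of $\Pcal^*$ therefore has
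\[
\|E\|_{U^j[N]}\ll N^{-2^{-j}}\log N .
\]
In the pattern setting, we take $j=k$ and use Lemma~\ref{Restrict} and \eqref{CutGowers}. In the Fourier setting, we take $j=2$ and use the standard bound $S(E,\alpha)\ll N\|E\|_{U^2[N]}$, which gives $\|E_b\|_\Ccal\ll W\|E\|_{U^2[N]}+N^{-1/2}$. In both cases $\|E_b\|_\Ccal\ll Y^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmFourier} and of the first half of Theorem~\ref{ThmInverse}]
We use the Fourier setting. Let $\Pcal^*$ and $f^\flat$ satisfy \eqref{Classwise}, and let $F=\one_{\Pcal^*}\vartheta-f^\flat\Lambda_z$. The primes below $z$ and the integers of $(WM,N]$ contribute $\Ocal(W\log N)$ to $S(F,\alpha)$. Hence
\[
|S(F,\alpha)|\le\frac M{V(z)}\sum_b\|F_b\|_\Ccal+\Ocal(W\log N)\ll\frac N{\sqrt z},
\]
since there are $WV(z)$ values of $b$. Finally,
\begin{equation}\label{Unweight}
\sum_{n\le N}|f^\sharp(n)\log N-F(n)|\le\sum_{p\le N}\log\frac Np\ll\frac N{\log N}.
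\end{equation}
The estimate \eqref{Dec} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmLower}]
Let $p\in[z,2z]$ be a prime. The Siegel--Walfisz theorem and the periodicity of $\Lambda_z$ give
\[
S(\vartheta-\Lambda_z,0)=o(N/z),\qquad S(\vartheta-\Lambda_z,1/p)=-\frac N{p-1}+o(N/z).
\]
We write $F=\vartheta-f^\flat\Lambda_z=(\vartheta-\Lambda_z)+g$, where $g=(1-f^\flat)\Lambda_z\ge0$. Since $|S(g,1/p)|\le S(g,0)$, we find that
\[
|S(F,0)|+|S(F,1/p)|\ge\frac N{p-1}-o(N/z)\ge\bigl(\tfrac12-o(1)\bigr)\frac Nz .
\]
We conclude by \eqref{Unweight}.
\end{proof}

\part{Linear patterns}

We work in the pattern setting throughout this part. A family of maps
\[
\ell_i:G^d\to G,\qquad\ell_i(x)=\dot\ell_i\cdot x+a_i\qquad(1\le i\le t)
\]
is said to be \emph{admissible} when the vectors $\dot\ell_i\in\Z^d$ are non-zero and pairwise non-proportional, $t$ and $d$ are bounded in terms of $r$, and the entries of the $\dot\ell_i$ are bounded in terms of $r$ and $L$. The $a_i\in G$ are arbitrary.

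For such a family and for $2\le i\le t$, we may choose $w_i\in\Z^d$ with bounded entries such that
\begin{equation}\label{defw}
\dot\ell_i\cdot w_i=0,\qquad\dot\ell_j\cdot w_i\ne0\quad(j\ne i).
\end{equation}
Indeed, no other $\dot\ell_j$ vanishes on the kernel of $\dot\ell_i$. As $N'$ is a large prime, these products remain non-zero in $G$.

\section{Correlations of the majorant}

\begin{lem}\label{Bounded}
Let $(\ell_i)_{i\le t}$ be admissible and let $j\ge\max(t-1,2)$. If $u_1$ is supported on $I$ and $|u_i|\le1$ for $i\ge2$, then
\[
\Bigl|\E_x\prod_{i\le t}u_i(\ell_i(x))\Bigr|\le\|u_1\|_{\Ccal_j}.
\]
\end{lem}

\begin{proof}
The case $t=1$ is clear. Otherwise, we replace $x$ by $x+\sum_{i\ge2}h_iw_i$ and average over $h\in G^{t-1}$. For fixed $x$, an invertible affine change of each variable $h_i$ turns the argument of $u_1$ into $h_2+\dots+h_t$. The factor $u_i$ does not depend on $h_i$. The average over $h$ is thus $\E_Gu_1\Dcal$ for some $\Dcal\in\Ccal_{t-1}\subset\Ccal_j$.
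\end{proof}

\begin{lem}\label{LinearForms}
Let $(\ell_i)_{i\le t}$ be admissible, and let each $u_i$ be either $\one_I$ or one of the functions $\nu_b$. Then
\[
\E_x\prod_{i\le t}u_i(\ell_i(x))=\E_x\prod_{i\le t}\one_I(\ell_i(x))+\Ocal(1/z).
\]
\end{lem}

\begin{proof}
Let $\mathcal I$ be the set of indices for which $u_i=\nu_{b_i}$. All the functions involved are $\Ocal(\log N)$. By Lemma~\ref{Bounded}, \eqref{CutGowers} and \eqref{CloseU}, we may replace the $\nu_{b_i}$ by $(\Lambda_Q)_{b_i}$ one at a time, at a cost $\Ocal(1/z)$.

Let us represent $x$ by a point of $[0,N')^d$. The conditions $\ell_i(x)\in I$ select the integer points of $\Ocal(1)$ convex sets $\Omega$. On each of them, the representative of $\ell_i(x)$ in $I$ is an integer affine form with linear part $\dot\ell_i$, which we still call $\ell_i$. We have to sift the numbers $\prod_{i\in\mathcal I}(W\ell_i(x)+b_i)$, for $x\in\Omega$, by the primes of $[z,Q)$.

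Since $z$ is large and $p\nmid W$, the forms $W\ell_i+b_i$ are uniform and pairwise independent modulo each such prime $p$. The local densities $g(p)$ are therefore at most $t/p$. By Lemma~\ref{Lattice}, the remainder attached to a modulus $q\le M$ is $\Ocal(qM^{d-1})$. We apply the fundamental lemma of the sieve \cite[Fundamental Lemma 6.3]{IK} with level $M^{1/4}$. The number of points that remain is
\[
\operatorname{vol}(\Omega)\prod_{z\le p<Q}(1-g(p))\Bigl(1+\Ocal\bigl(e^{-\log M/(4\log Q)}\bigr)\Bigr)+\Ocal(M^{d-1/2}).
\]
Each of them has the weight $(V(z)/V(Q))^{|\mathcal I|}\ll(\log N)^t$. Lemma~\ref{Local}, with all $s_i=-1$, shows that
\[
(1-g(p))(1-1/p)^{-|\mathcal I|}=1+\Ocal(p^{-2}).
\]
The weighted count is thus $\operatorname{vol}(\Omega)+\Ocal(M^d/z)$. The same estimate holds when $\mathcal I$ is empty, and the lemma follows.
\end{proof}

We set $\mu_b=\nu_b+\one_I$ and $\Delta_b=\nu_b-\one_I$. In the next two lemmas, the residues $b_1,b_2,\dots$ are arbitrary and we write $\mu_i$ for $\mu_{b_i}$.

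\begin{lem}\label{Strong}
Let $(\ell_i)_{i\le t}$ be admissible and let $|u_i|\le\mu_i$ for $i\ge2$. Then
\[
\E_x\,\Delta_{b_1}(\ell_1(x))\prod_{2\le i\le t}u_i(\ell_i(x))\ll z^{-2^{1-t}}.
\]
\end{lem}

\begin{proof}
For $\omega=(\omega_2,\dots,\omega_t)\in\{0,1\}^{t-1}$, put $x^\omega=x+\sum_ih_i^{\omega_i}w_i$, where $x\in G^d$ and the $h_i^0,h_i^1\in G$ are independent variables. Consider the forms $\ell_1(x^\omega)$ for all $\omega$, and $\ell_i(x^\omega)$ for $i\ge2$ and $\omega_i=0$. They make an admissible family. Indeed, for distinct $i$ they are non-proportional in $x$. For the same $i$ they have the same part in $x$, but by \eqref{defw} they involve different variables $h$.

Let $\Omega_j$ be the set of $\omega$ such that $\omega_i=0$ for $i>j$, and let
\[
A_j=\E\prod_{\omega\in\Omega_j}\Bigl(\Delta_{b_1}(\ell_1(x^\omega))\prod_{i>j}u_i(\ell_i(x^\omega))\Bigr)
\prod_{2\le i\le j}\ \prod_{\substack{\omega\in\Omega_j\\ \omega_i=0}}\mu_i(\ell_i(x^\omega)).
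\]
We have to bound $A_1$. In $A_{j-1}$, the factors $u_j$ do not depend on $h_j^0$. We bound them by $\mu_j$ and apply Cauchy's inequality, which doubles this variable:
\[
A_{j-1}^2\le A_j\cdot\E\prod_{\omega\in\Omega_{j-1}}\mu_j(\ell_j(x^\omega))\ll A_j .
\]
The last step uses Lemma~\ref{LinearForms}. Hence $|A_1|^{2^{t-1}}\ll|A_t|$.

In $A_t$, we expand every $\Delta$ and every $\mu$. By Lemma~\ref{LinearForms}, the resulting averages are all equal up to $\Ocal(1/z)$. Their signs add up to zero, so that $A_t\ll1/z$.
\end{proof}

\section{Densification}\label{SecDens}

\begin{lem}\label{Counting}
There exists $\gamma=\gamma(r)>0$ with the following property. Let $(\ell_i)_{i\le t}$ be admissible, with $t\le r$, and let $|u_i|\le\mu_i$ for every $i$. Then
\[
\E_x\prod_{i\le t}u_i(\ell_i(x))\ll\bigl(\|u_1\|_\Ccal+1/z\bigr)^\gamma .
\]
\end{lem}

\begin{proof}
We keep $u_1$ fixed. Let $S_j$ be the largest modulus of the left-hand side when $|u_i|\le\mu_i$ for $2\le i\le j$ and $|u_i|\le\one_I$ for $i>j$. Lemma~\ref{Bounded} gives $S_1\le\|u_1\|_\Ccal$, and Lemma~\ref{LinearForms} gives $S_j\ll1$ and $\|u_1\|_\Ccal\ll1$.

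Let $j\ge2$, take functions that attain $S_j$, and put
\[
\Dcal(y)=\E\Bigl[\,\prod_{i\ne j}u_i(\ell_i(x))\Bigm|\ell_j(x)=y\Bigr].
\]
With averages over $y\in G$, Cauchy's inequality gives
\begin{equation}\label{Sj}
S_j^2=|\E u_j\Dcal|^2\le\E\mu_j\cdot\E\mu_j\Dcal^2\ll\E\one_I\Dcal^2+|\E\Delta_{b_j}\Dcal^2| .
\end{equation}
Let $v,v_1,v_2,v_3$ range over the kernel of $\dot\ell_j$ in $G^d$, which we parametrise by an integer basis with bounded entries.

The last term in \eqref{Sj} is an average over the forms $\ell_j(x)$, $\ell_i(x)$ and $\ell_i(x+v)$, with $i\ne j$. These $2t-1$ forms make an admissible family, because $\dot\ell_i$ does not vanish on this kernel. By Lemma~\ref{Strong}, this term is $\Ocal(z^{-4^{1-t}})$.

In the same way, $\E\Dcal^4$ is an average over the forms $\ell_i$, $i\ne j$, at the points $x$, $x+v_1$, $x+v_2$ and $x+v_3$. It is $\Ocal(1)$ by Lemma~\ref{LinearForms}. On replacing $u_j$ by $\one_I\operatorname{sgn}\Dcal$, we also see that $\E\one_I|\Dcal|\le S_{j-1}$. H\"older's inequality now yields
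\[
\E\one_I\Dcal^2\le(\E\one_I|\Dcal|)^{2/3}(\E\Dcal^4)^{1/3}\ll S_{j-1}^{2/3}.
\]
We have reached $S_j\ll S_{j-1}^{1/3}+z^{-4^{-t}}$, and the lemma follows by iteration.
\end{proof}

\section{Gluing the classes and proof of Theorem~\ref{ThmPatterns}}

\begin{lem}\label{Glue}
Consider an $(r,L)$-system in $t$ unknowns and functions $|F_i|\le\vartheta+2\Lambda_z$. Assume that, for some $i$, we have $\|(F_i)_b\|_\Ccal\le\ve$ for every $b$. Then
\[
\Ncal(F_1,\dots,F_t)\ll N^d(\ve+1/z)^\gamma .
\]
\end{lem}

\begin{proof}
We may assume that $i=1$. The condition on the rows of $\Msf$ means that the coordinates, restricted to the kernel of $\Msf$, are non-zero and pairwise non-proportional. In particular, fixing one unknown leaves $\Ocal(N^{d-1})$ solutions. The terms where some $n_i$ is a prime below $z$, or exceeds $WM$, thus contribute $\Ocal(WN^{d-1}(\log N)^t)$, which is negligible.

In the remaining non-zero terms, we write $n_i=Wm_i+b_i$ with $m_i\in I$. The vector $\mathbf b=(b_i)$ satisfies $\Msf\mathbf b\equiv v\bmod W$. For $p$ large in terms of $r$ and $L$, this congruence has $p^d(1-t/p+\Ocal(p^{-2}))$ solutions modulo $p$ with non-zero coordinates. The number of possible $\mathbf b$ is therefore $\Ocal(W^dV(z)^t)$.

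Given $\mathbf b$, the system becomes $\Msf m=v'$, where $v'=(v-\Msf\mathbf b)/W$. We may assume that it has a solution in $I^t$. Since $N'>2rLM$, it is then equivalent, on $I^t$, to the same system modulo $N'$. An integer basis of the kernel of $\Msf$ parametrises the solutions in $G^t$ by an admissible family $m_i=\ell_i(x)$, with $x\in G^d$. The contribution of $\mathbf b$ is
\[
V(z)^{-t}N'^d\,\E_x\prod_{i\le t}(F_i)_{b_i}(\ell_i(x)).
\]
By \eqref{nu}, we have $|(F_i)_{b_i}|\le2\mu_{b_i}$, so Lemma~\ref{Counting} applies. We sum over $\mathbf b$ and use $WN'\ll N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmPatterns} and of the second half of Theorem~\ref{ThmInverse}]
By Theorem~\ref{Main}, it is enough to derive \eqref{Count} and \eqref{Gowers} from \eqref{Classwise}. Recall that $Y^{-1/2}=z^{-2^{-r}}$.

The difference in \eqref{Count} telescopes into at most $r$ counts. Each of them has one argument equal to $\one_{\Pcal_i^*}\vartheta-f_i^\flat\Lambda_z$, and all its arguments are bounded by $\vartheta+2\Lambda_z$. By Lemma~\ref{Glue}, each is $\Ocal(N^dz^{-\gamma2^{-r}})$.

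Next, let $j\ge2$ with $2^j\le r$ and $j\le L$. The $j$-dimensional parallelepipeds $(n_\omega)_{\omega\in\{0,1\}^j}$ are the solutions of the equations
\[
n_\omega=n_0+\sum_{i\le j}\omega_i(n_{e_i}-n_0)\qquad(\omega_1+\dots+\omega_j\ge2),
\]
where $e_1,\dots,e_j$ is the standard basis. This is an $(r,L)$-system with $d=j+1$. For $F=\one_{\Pcal^*}\vartheta-f^\flat\Lambda_z$, Lemma~\ref{Glue} gives
\[
\|F\|_{\tilde U^j}^{2^j}=\Ncal(F,\dots,F)\ll N^{j+1}z^{-\gamma2^{-r}}.
\]
Both estimates therefore hold with $c=\min(c',\gamma2^{-r}/r)$.
\end{proof}

\part{Auxiliaries}

\section{Classical estimates}

\subsubsection*{On polynomials}

\begin{lem}\label{Poly}
Let $D\ge1$ and let $R$ be a real polynomial of degree at most $D$.
\begin{enumerate}
\item[(i)] If $|R|\le1$ on $[-1,1]$, the moduli of the coefficients of $R$ add up to at most $5^D$.
\item[(ii)] If $|R|\le1$ on an interval of length $\lambda$, then $|R'|\le2D^2/\lambda$ on this interval.
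\item[(iii)] Every $1$-Lipschitz function on $[-1,1]$ is uniformly within $\Ocal(1/D)$ of a polynomial of degree at most $D$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (ii) is A.~Markov's inequality and part (iii) is Jackson's theorem; see \cite[Chapters 4 and 7]{DL}. For (i), Bernstein's lemma \cite[Chapter 4]{DL} gives $|R|\le(1+\sqrt2)^D$ inside the ellipse with foci $\pm1$ and semi-axes $\sqrt2$ and $1$. This ellipse contains the unit disc. Each coefficient is thus at most $(1+\sqrt2)^D$, and there are $D+1\le2^D$ of them.
\end{proof}

\subsubsection*{On lattice points}

\begin{lem}\label{Lattice}
Let $\Omega\subset\mathbb R^d$ be a convex set of diameter $\Ocal(M)$. Let $u:\Z^d\to[-1,1]$ be periodic modulo $q\le M$, with mean $\bar u$. Then
\[
\sum_{x\in\Omega\cap\Z^d}u(x)=\bar u\operatorname{vol}(\Omega)+\Ocal_d(qM^{d-1}).
\]
\end{lem}

\begin{proof}
We tile $\mathbb R^d$ by cubes of side $q$. Those that meet the boundary of $\Omega$ have a total volume $\Ocal_d(qM^{d-1})$; see \cite[Appendix A]{GT10}.
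\end{proof}

\end{document}
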